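\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Optimal Paper Bands with Many Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal aspect ratio of an embedded paper cylinder for
all but finitely many values of the linking number of its boundary.
When the linking number is large, the aspect ratio exceeds
$2\sqrt 3$, and every linking number occurs with aspect ratio less
than $2\sqrt 3+\epsilon$. The same holds for paper Moebius bands,
with the constant $2+\sqrt 3$. We also make a $3$-twist paper
Moebius band of aspect ratio less than $2.89$, which disproves a
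conjecture of Brown and Schwartz.
\end{abstract}

\section{Introduction}

\subsection{Context}

The goal of this paper is to extend the sharp bound of Montgomery and
Schwartz [{\bf MS\/}] to paper cylinders with many twists.

The main theorem of [{\bf MS\/}] says that a paper cylinder with
linked boundary components has aspect ratio greater than $2$. The
bound is sharp when the boundary is a Hopf link, that is, for two
half twists. For one half twist, Schwartz [{\bf S\/}] had shown that
the sharp bound is $\sqrt 3$. As far as we know, these are the only
nonzero twist numbers for which the optimum has been found. Here is
the earlier work on the others.
\begin{itemize}
\item Denne and Larsen [{\bf DL\/}] realized linking number $k$ with
aspect ratio $2|k|$, in the setting of folded ribbons.
\item Brown and Schwartz [{\bf BrS\/}] found $3$-twist Moebius bands
with aspect ratio arbitrarily near $3$. They conjectured that every
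paper Moebius band with knotted boundary has aspect ratio greater
than $3$.
\item Hennessey [{\bf H\/}] discovered that a single aspect ratio
suffices for all twist numbers. His bound is $8$, and [{\bf MS\/}]
and [{\bf S\/}] record the value $6$ for his construction. He left
open the limit superior of the optimal ratios.
\item Neinhaus lowered the bound for Moebius bands to
$3\sqrt 3+\epsilon$, and Denne and Patterson [{\bf DP\/}] wrote out a
proof of this bound. In [{\bf S\/}, \S 3.4] it is conjectured that
$3\sqrt 3$ is optimal for arbitrarily many twists.
\end{itemize}

\subsection{The Aspect Ratio Bound}

Let $\Gamma$ be the quotient of the strip $\R\times[0,1]$ by one of
the maps
$$(x,y)\mapsto(x+\lambda,y), \hskip 30 pt
(x,y)\mapsto(x+\lambda,1-y).$$
An {\it embedded paper band of aspect ratio $\lambda$\/} is a smooth
isometric embedding of $\Gamma$ in $\R^3$. It is a cylinder in the
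first case and a Moebius band in the second. Its {\it twist
number\/} $n$ is the linking number of the whole boundary with the
midline, all oriented in the same direction. So $n$ counts half
twists. It is odd for a Moebius band, and for a cylinder it is twice
the linking number of the two boundary components. We set
\begin{equation}
\Lambda=2\sqrt 3 \quad \hbox{for cylinders}, \hskip 25 pt
\Lambda=2+\sqrt 3 \quad \hbox{for Moebius bands}.
\end{equation}

\begin{theorem}
\label{lower}
There is a constant $N$ such that every embedded paper band with
$|n|\geq N$ has aspect ratio greater than $\Lambda$.
\end{theorem}

\begin{theorem}
\label{upper}
For every $n$ with $|n|\geq 2$ and every $\epsilon>0$ there is an
embedded paper band with twist number $n$, unknotted midline, and
aspect ratio less than $\Lambda+\epsilon$.
\end{theorem}

Let $\lambda_n$ be the infimum of the aspect ratios for twist number
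$n$. The two theorems give, for all $|n|\geq N$,
$$\lambda_n=2\sqrt 3 \quad (n \hbox{ even}), \hskip 30 pt
\lambda_n=2+\sqrt 3 \quad (n \hbox{ odd}).$$
This answers Hennessey's question and disproves the $3\sqrt 3$
conjecture. The answer is the same whether or not we allow the
midline to be knotted.

The two constants have a common source: $\Lambda$ is the aspect ratio
at which two boundary points of $\Gamma$ can first be $2$ units apart.
Beyond this value, two rulings of the band can lie one after the
other on a line, and this leaves room for any number of twists.

\subsection{Few Twists}

Some lower bound on $|n|$ is needed in Theorem \ref{lower}, even after
we set aside the cases treated in [{\bf S\/}] and [{\bf MS\/}].

\begin{theorem}
\label{few}
We have $\lambda_3<2.89$ and $\lambda_4<3.09$. The examples have
unknotted midlines. In particular, there is an embedded paper Moebius
band with trefoil boundary and aspect ratio less than $3$.
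\end{theorem}

Thus [{\bf BrS\/}, Conjecture 1.2] is false. We do not claim that the
numbers in Theorem \ref{few} are optimal. Our proof of Theorem
\ref{lower} uses compactness and gives no value for $N$, and we do not
determine $\lambda_n$ for $3\leq|n|<N$.

\subsection{Organization}

In \S 2 we express the twist number as an intersection number and
locate the places where it could become large. In \S 3 we study these
places and prove Theorem \ref{lower}. In \S 4 we prove Theorem
\ref{upper}, and in \S 5 we prove Theorem \ref{few}. The last two
sections can be read without \S 2 and \S 3.

\section{Counting the Twists}

\subsection{Bends and Long Chords}

A {\it bend\/} is a straight segment in $\R^3$ which lies on the band
and crosses it from boundary to boundary. We use the fact that every
embedded paper band is continuously partitioned into pairwise disjoint
bends. See [{\bf MS\/}, Lemma 2.1] and [{\bf S\/}, Proposition 2.2].
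In the strip, the bends lift to segments called {\it prebends\/}.
Prebend $t$ joins $(t-s(t)/2,0)$ to $(t+s(t)/2,1)$. Let $F(t)$ and
$G(t)$ be the images of these two points, and let $w=G-F$. Both
functions $t\pm s(t)/2$ are increasing, so $s,F,G$ are $2$-Lipschitz.
Also $\|w\|=\sqrt{1+s^2}\geq 1$.

From now until the end of \S 3 we assume that $\lambda\leq\Lambda$.

\begin{lemma}
\label{chord}
Let $a,d$ be boundary points and write $\|a-d\|=2-\delta$. Then
$\delta\geq 0$. If $\delta\leq 1/10$, then each lift of $a$ is joined
to lifts of $d$ by two segments in the strip, one heading left and one
heading right, with length at most $2+2\delta$ and horizontal extent
at least $1.6$. Moreover, for a cylinder, $a$ and $d$ then lie on
different boundary components.
\end{lemma}

\startproof
We may assume $D=2-\delta\geq 1.9$. The nearest lifts of $d$ to the
left and right have horizontal distances $x_1,x_2$ from the lift of
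$a$, where $x_1+x_2=\lambda$. We have $x_i\geq D$ if the lift is on
the same side of the strip as that of $a$, and
$x_i\geq\sqrt{D^2-1}$ otherwise. For a Moebius band each possibility
occurs once. For a cylinder the same one occurs twice, and it is the
second because $2D>2\sqrt 3$. In both cases $D>2$ would give
$\lambda>\Lambda$. Finally $\sqrt{D^2-1}\geq\sqrt 3-2\delta$, so
$x_1+x_2\leq\Lambda$ gives the upper bounds on the lengths.
\endproof

The {\it winding\/} of a planar path about a point is its total change
of argument divided by $2\pi$. The point is the origin unless we say
otherwise, and bounds on windings refer to absolute values. We often
use two facts.
\begin{itemize}
\item[(W1)] Suppose a path misses $x$ and lies in a closed half plane
with $x$ on its edge. Then it winds at most $1/2$ about $x$.
\item[(W2)] Given an arc of length $\ell$ and a path of diameter at
least $r$, some line meets the path and contains at most $\ell/r$
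points of the arc. By (W1), every subarc winds at most $(1+\ell/r)/2$
about each point of this line which is not on the arc.
\end{itemize}
For (W2), average over the lines perpendicular to a diameter of the
path.

\subsection{Rays and Hits}

Let $L=\lambda$ for a cylinder and $L=2\lambda$ for a Moebius band,
and let $\mathbb T=(\R/L\Z)^2$. Put
$X(\alpha,u)=(1-u)F(\alpha)+uG(\alpha)$. By {\it ray $\beta$\/} we
mean $\{F(\beta)-rw(\beta):r\geq 0\}$, the continuation of bend
$\beta$ beyond $F(\beta)$. A point
$(\alpha,\beta,u)\in\mathbb T\times[0,1]$ is a {\it hit\/} if
$X(\alpha,u)$ lies on ray $\beta$. The {\it count\/} of a surface in
$\mathbb T\times[0,1]$ is its algebraic number of hits. As usual, we
perturb slightly if necessary to keep hits off the edges of the pieces
being counted.

The rays sweep out a singular annulus running from the curve $F$ to
infinity. So the count of $\mathbb T\times\{1/2\}$ is the linking
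number of $F$ with $X(\cdot,1/2)$. Up to sign, this is $n/2$ for a
cylinder and $2n$ for a Moebius band. The count is unchanged by
deformations which avoid the points where $X(\alpha,u)=F(\beta)$, and
all such points have $u\in\{0,1\}$. So we may use any surface which
avoids these points and is the graph of a piecewise continuous
function $u(\alpha,\beta)$, with vertical walls filling in the jumps.

\begin{lemma}
\label{wall}
For each $\kappa>0$ there is an $\eta>0$ with the following property.
Let $e\subset\mathbb T$ be a segment of length at most $\eta$, along
which both ends of bend $\alpha$ are at least $\kappa$ from ray
$\beta$. Then the wall $e\times[0,1]$ has count $-1$, $0$ or $1$.
\end{lemma}

\startproof
Write $X(\alpha,u)-F(\beta)=Y+h\,w(\beta)/\|w(\beta)\|$ with
$Y\perp w(\beta)$. A Lipschitz frame along $e$ makes $Y$ a planar
vector. Both $Y$ and $h$ are affine in $u$, with coefficients which
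vary by $O(\eta)$ along $e$.

Suppose there is a hit, at $u=u_0$. At one end of this bend we have
$h\leq 0$ and hence $|Y|\geq\kappa$. So $|\partial_uY|\geq\kappa$
on this bend. Bends have length at most $2$, so $u_0$ is at least
$\kappa/2$ from $0$ and from $1$. Thus $|Y|\geq\kappa^2/2$ at both
ends. If $\eta$ is small compared with $\kappa^2$, then $Y$ winds less
than $1/4$ along each of $e\times\{0\}$ and $e\times\{1\}$. By (W1) it
winds at most once around the boundary of the wall.

Every zero of $Y$ on the wall has $u=u_0+O(\eta/\kappa)$, and so has
$h<1$. A zero with $0\leq h<1$ would be a common point of two
different bends. Hence all zeros are hits, and the count is the
winding of $Y$ around the boundary.
\endproof

\subsection{Singular Pairs}
\label{singular}

Suppose Theorem \ref{lower} is false. Then there is a sequence of
bands, all cylinders or all Moebius bands, with $\lambda\leq\Lambda$
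and $|n|\to\infty$. We will show that $n$ is bounded on a
subsequence. We suppress the index of the sequence, pass to
subsequences freely, and discard finitely many terms when convenient.
The symbols $O(1)$ and $o(1)$ refer to this sequence.

By [{\bf MS\/}] and [{\bf S\/}] we have $\lambda>\sqrt 3$. After
translations, we may assume that $\lambda$ converges and that $s,F,G$
converge uniformly. Call $(A,B)$ {\it singular\/} if, in the limit,
bend $A$ is contained in ray $B$. The singular pairs form a closed
set.

For a singular pair, the far end of bend $A$ is at least
$\|w(A)\|+\|w(B)\|$ from $G(B)$ in the limit. By Lemma \ref{chord}
this distance is exactly $2$, and $s(A),s(B)\to 0$. For a cylinder the
far end is $F(A)$, again by Lemma \ref{chord}. For a Moebius band we
arrange this by the substitution
$(\alpha,u)\mapsto(\alpha+\lambda,1-u)$, which does not change $X$.

Away from the singular pairs, Lemma \ref{wall} will bound the count.
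The work is to bound it near a singular pair.

\section{Proof of Theorem \ref{lower}}

\subsection{Two Cones}

Fix a singular pair $(A,B)$ and a small absolute constant
$\epsilon_0$. The {\it windows\/} are the intervals of radius
$\epsilon_0$ about $A$ and $B$. Choose $a=F(\alpha)$ and $d=G(\beta)$,
with $\alpha,\beta$ in the respective windows, so as to maximize
$\|a-d\|=2-\delta$. Then $\delta\to 0$. Use coordinates
$(y,z)\in\R^2\times\R$ in which
$$a=(0,-1+\delta/2), \hskip 30 pt d=(0,1-\delta/2).$$
We call $z$ the {\it height\/}. Since $\epsilon_0$ is small, the bends
in both windows point within $3^\circ$ of the positive $z$-axis, and
their prebends are within $3^\circ$ of perpendicular to the boundary.
The constants in the symbol $O(\delta)$ are absolute.

\begin{lemma}
\label{cone}
The restriction of $F$ to the first window has length $O(\delta)$, and
so does the restriction of $G$ to the second. Also $\delta>0$.
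\end{lemma}

\startproof
Consider a prebend in the first window whose lower end is a distance
$x$ to the right of the lift of $a$. Follow the rightward segment of
Lemma \ref{chord} until it meets this prebend. This portion has length
at least $x/2$ and crosses prebends at angles greater than $54^\circ$.
So its image makes an angle of at least $50^\circ$ with the $z$-axis,
and gains height at rate at most $2/3$. The whole segment has length
at most $2+2\delta$ and gains height $2-\delta$. Hence
$x/6\leq 3\delta$. The same argument works on the left, and at $d$.
Distinct bends have distinct ends, so $\delta>0$.
\endproof

In the limit, $t-s(t)/2$ is therefore constant on the first window. So
$s$ vanishes there only at $A$, and likewise for $B$. Hence the
singular pairs are isolated, and there are finitely many.

We now reparametrize. Bend $\alpha$ will be the bend in the first
window whose $G$-end, in the strip, is displaced horizontally by
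$\tan\alpha$ from the lift of $a$. Its old parameter is
$A+\frac12\tan\alpha+o(1)$. Likewise, the $F$-end of bend $\beta$ is
displaced by $\tan\beta$ from the lift of $d$. We take
$|\alpha|,|\beta|\leq 5\epsilon$, where $\epsilon$ is a constant much
smaller than $\epsilon_0$. Every statement about $\alpha$ in this
subsection and the next has a mirror image for $\beta$, in which
heights change sign.

Let $p_\alpha(z),q_\beta(z)\in\R^2$ be the positions at height $z$ of
the lines containing the two bends. Let $P(\alpha)=\partial_zp_\alpha$
and $Q(\beta)=-\partial_zq_\beta$. By Lemma \ref{cone},
\begin{equation}
\label{slice}
p_\alpha(z)=(1+z)P(\alpha)+O(\delta), \hskip 20 pt
q_\beta(z)=(1-z)Q(\beta)+O(\delta).
\end{equation}
The error terms do not depend on $z$ and have total variation
$O(\delta)$. Let $\chi(\alpha)$ and $\psi(\beta)$ be the angles of the
bends with the $z$-axis, so that $|P|=\tan\chi$ and $|Q|=\tan\psi$.
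Note that $\chi(0),\psi(0)\to 0$. Let $g(\alpha)$ be the height of
$G(\alpha)$, and let $f(\beta)$ be the height of $F(\beta)$.

\begin{lemma}
\label{est}
On any interval of $\alpha$, the spherical curve $w/\|w\|$ has length
at most the length of the interval plus $O(\delta)$. Also
\begin{equation}
\label{height}
g(\alpha)\geq\delta/4+\min(m,m/3), \hskip 20 pt m=\alpha^2-\chi^2.
\end{equation}
\end{lemma}

\startproof
We have $s=\tan\alpha+O(\delta)$, and the sine of the angle between a
bend and the boundary is $1/\sqrt{1+s^2}$. So the length element of
$w/\|w\|$ is at most
$$\frac{d(\tan\alpha)}{1+s^2}+\|dF\|=(1+O(\delta))\,d\alpha+\|dF\|.$$
This gives the first statement. By maximality
$\|F(\alpha)-d\|\leq\|a-d\|$, so $F(\alpha)$ is no lower than $a$. By
convexity, $\|w\|\geq\sec\alpha-O(\delta)|\alpha|$. Since $\epsilon$
is small,
$$g\geq-1+\delta/2+\|w\|\cos\chi\geq
\delta/4+\frac{\cos\chi-\cos\alpha}{\cos\alpha}.$$
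The last fraction equals $(1+O(\epsilon^2))\,m/2$.
\endproof

\subsection{Admissible Heights}

The natural scale of the picture is
$$\phi=\max\big(\sqrt\delta,\chi(0),\psi(0)\big).$$
We have $\phi\to 0$ and $\delta=o(\phi)$. Define the {\it waste\/}
$\nu(\alpha)=|\alpha|-\chi(\alpha)$. By Lemma \ref{est}, $\nu$ can drop
by only $O(\delta)$ as $\alpha$ moves away from $0$. In particular
$\nu\geq-2\phi$.

Let $I_0$ be the largest interval about $0$ on which
$\nu\leq 101\phi$, and define $J_0$ in the same way for $\beta$. We
may assume that the endpoints of these intervals converge. There are
four {\it halves\/} to consider, given by the signs of $\alpha$ and
$\beta$. After decreasing $\epsilon$, each half is either
{\it long\/}, meaning that $I_0$ (or $J_0$) contains all of it, or
{\it short\/}, meaning that the corresponding endpoint tends to $0$.

From now on $|\alpha|,|\beta|\leq 4\epsilon$. Call $\alpha$
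{\it wasteful\/} if it is not in the interior of $I_0$. This implies
$\nu\geq 100\phi$. Call $\alpha$ {\it central\/} if
$|P|\leq\phi/20$, and {\it passive\/} if it is wasteful or central.
Since $m=\nu(2\chi+\nu)$, Equation \ref{height} gives
\begin{equation}
\label{tall}
g\geq-4\phi|P| \ \hbox{ always}, \hskip 20 pt
g\geq\max(60\phi|P|,\phi^2) \ \hbox{ if $\alpha$ is wasteful}.
\end{equation}

Put $Y_z(\alpha,\beta)=p_\alpha(z)-q_\beta(z)$. Say that $\alpha$ and
$\beta$ are {\it apart\/} if
$$|P-Q|\geq(|P|+|Q|)/10\geq\phi/1000.$$
Otherwise, either $|P|+|Q|<\phi/100$ or $9/11<|P|/|Q|<11/9$. Call $z$
{\it admissible\/} for $(\alpha,\beta)$ if
$f(\beta)\leq z\leq g(\alpha)$, or if the pair is apart and
$|z|\leq 1/20$. Then $Y_z\neq 0$. In the first case this is because
the band is embedded, and in the second it follows from Equation
\ref{slice}.

Since $|f|,|g|<1/20$, the admissible heights for a pair form an
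interval. Also $Y_z$ is affine in $z$. So, along any path of pairs,
{\it two continuous choices of admissible height give windings which
differ by at most $1$.\/}

\begin{lemma}
\label{adm}
There is a height $z_0=O(\phi^2)$ which is admissible whenever
$\alpha$ or $\beta$ is central, and whenever both are wasteful. If
$\alpha$ is wasteful, $|P|\geq\phi/100$, and $\rho/3\leq|P|\leq 3\rho$,
then $16\phi\rho$ is admissible for $(\alpha,\beta)$ for every $\beta$.
\end{lemma}

\startproof
We need only consider pairs which are not apart. If one member is
central, then $\chi,\psi\leq\phi/15$. When $\phi=\sqrt\delta$, Equation
\ref{height} gives $f<0<g$, and we take $z_0=0$. When $\phi=\chi(0)$,
Lemma \ref{est} gives $|\alpha|\geq 0.9\phi$. Then
$f\leq\phi^2/225$ and $g>\phi^2/10$, and we take $z_0=\phi^2/10$. When
$\phi=\psi(0)$ we take $z_0=-\phi^2/10$. By Equation \ref{tall}, each
of these choices also works if both members are wasteful.

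For the second statement, $|Q|\leq 11\rho/3$. So
$f\leq 15\phi\rho$ and $g\geq 20\phi\rho$.
\endproof

The wasteful parts of the curve $P$ may be very complicated at the
scale $\phi$. The rest of it is not.

\begin{lemma}
\label{tame}
For $\rho\geq\phi/100$, the interval $I_0$ is the union of a
{\rm middle\/} interval, on which $P$ has length $O(\rho)$, and at most
two {\rm outer\/} intervals, on which $|P|\geq 10\rho$. On any
subinterval of $I_0$ where $|P|\geq\phi/100$, the winding of $P$ is
$O(1)$.
\end{lemma}

\startproof
The first statement follows from Lemma \ref{est} and the inequality
$|\alpha|\leq\chi+101\phi$. For the second, work on one side of $0$,
and parametrize $w/\|w\|$ by arc length $\ell$ from $\alpha=0$. Then
$\ell\leq\chi+102\phi$ and $|\chi'|\leq 1$, so
$\int(1-\chi')\,d\ell\leq 103\phi$. On our subinterval
$\chi\geq\max(\phi/101,\ell-102\phi)$, so
$\int d\ell/\sin^2\chi=O(1/\phi)$. By the Cauchy-Schwarz inequality,
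the total variation of the argument of $P$ is
$$\int\frac{\sqrt{1-\chi'^2}}{\sin\chi}\,d\ell\leq
\Big(2\int(1-\chi')\,d\ell\Big)^{1/2}
\Big(\int\frac{d\ell}{\sin^2\chi}\Big)^{1/2}=O(1).$$
This completes the proof.
\endproof

\subsection{The Rectangle}
\label{rect}

We enclose $(A,B)$ in a rectangle $R=I\times J$, where
$I=[\alpha_-,\alpha_+]$ and $J=[-4\epsilon,4\epsilon]$. Let
$H=16\phi\epsilon$.

Call an $\alpha$-half {\it straight\/} if $\nu\to 0$ at
$|\alpha|=2\epsilon$. Long halves are straight, and short ones may be.
If a half is not straight, we take $|\alpha_\pm|=2\epsilon$ and assume
that $\nu(\alpha_\pm)$ has a positive limit. If it is straight, let
$H_\pm=H$ when it is short and $H_\pm=-H$ when it is long. The path
$p_\alpha(H_\pm)$, for $\epsilon\leq|\alpha|\leq 2\epsilon$ in this
half, has diameter at least $\epsilon/2$. The arc $q_\beta(H_\pm)$,
for $\beta\in J$, has bounded length. So by (W2) we can choose
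$\alpha_\pm$ in this range so that $Y_{H_\pm}(\alpha_\pm,\cdot)$ has
winding $O(1)$ on every subinterval of $J$. (On a long half the chosen
point might lie on the arc. We then put our surface in general
position by nudging the point along the line given by (W2).)

Over $R$ we use the point of bend $\alpha$ at height $\zeta(\alpha)$,
defined as follows. We take $\zeta=g$, except where
$|\alpha|\geq\epsilon/2$ on a long half. There we choose $\zeta$
continuously with $-H\leq\zeta\leq g$ and $\zeta(\alpha_\pm)=-H$.
Equation \ref{tall} makes this possible. Put
$$Y(\alpha,\beta)=Y_{\zeta(\alpha)}(\alpha,\beta).$$
A zero of $Y$ is a point of bend $\alpha$ on the line of bend $\beta$.
It is not on bend $\beta$, and it is too low to be beyond $G(\beta)$.
So the zeros are exactly the hits, and the count over a subrectangle
is the winding of $Y$ around its boundary. We record two properties.
\begin{itemize}
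\item[(R1)] If $\alpha$ or $\beta$ is passive, or if the pair is apart,
then $\zeta(\alpha)$ is admissible. In particular $Y\neq 0$.
\item[(R2)] If $\alpha_\pm$ lies on a straight half, then
$Y(\alpha_\pm,\cdot)$ has winding $O(1)$ on every subinterval of $J$.
\end{itemize}
To see (R1), note that by Lemma \ref{adm} such a pair has some
admissible height, and therefore $g(\alpha)$ is admissible. If
$\zeta(\alpha)\neq g(\alpha)$ and the pair is not apart, then $\beta$
is wasteful and $\epsilon/3\leq|Q|\leq 3\epsilon$. So $-H$ is
admissible too. Property (R2) holds by construction on a long half. On
a short half it holds because $H$ is admissible along the whole side.

\begin{lemma}
\label{local}
The count over $R$ is $O(1)$.
\end{lemma}

\startproof
We split $R$ into boundedly many rectangles and then adjust their
sides.
\newline
\newline
{\bf Bodies:\/}
A {\it body\/} is the closure of a component of
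$\{\alpha\in I\cap I_0:|P|>\phi/50\}$ which contains a point with
$|P|>\phi/20$. We define bodies in $J$ in the same way. All points of
$I_0$ with $|P|\leq\phi/20$ lie in an interval on which $P$ has length
$O(\phi)$, so there are $O(1)$ bodies. By (R1), each zero of $Y$ lies
in a product of two bodies. It suffices to bound the count over each
such product.

An endpoint of a body is of one of three kinds. It has
$|P|=\phi/50$, or it is an endpoint of $I_0$ on a short half, or it is
an end of $I$ on a long half. The first two kinds are passive and have
$\phi/50\leq|P|=o(1)$.
\newline
\newline
{\bf Tails:\/}
Let $y_1,y_2,\ldots$ be the points $p_\alpha(z_0)$ and $q_\beta(z_0)$
given by endpoints of the first two kinds. We may assume that their
number is constant and that each ratio $|y_i-y_j|/|y_i|$ converges in
$[0,\infty]$. Group together the points for which the limit is $0$.
About one point $y$ of each group, draw the disk of radius
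$\gamma|y|$. We take the constant $\gamma$ much smaller than
$\epsilon^2$, and small enough that the doubled disks are disjoint.

Extend each body past each endpoint of the first two kinds. Stop when
$p_\alpha(z_0)$ first reaches the boundary of its disk, or when
$\alpha$ reaches an end of $I$. Do the same for $\beta$. We call the
added intervals {\it tails\/}. A tail of the first kind is central
throughout, and one of the second kind is wasteful throughout. By
(R1), adding the tails does not change the count. We will show that
$Y$ has winding $O(1)$ along each side of a product of two extended
bodies.
\newline
\newline
{\bf The Sides:\/}
For a side at an end of $I$ on a long half, we use (R2). For a side at
an end of $J$ on a long half, we have $|Q|\geq 1.9|P|$ all along it, and
we use (W1). Every other side is at the end of a tail. By symmetry we
consider $\{\alpha^*\}\times J^*$, where $\alpha^*$ ends a tail and
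$J^*$ is an extended body.

Let $\rho=|P(\alpha^*)|\geq\phi/100$. By Lemma \ref{tame}, $J^*$
consists of a middle part, at most two outer parts, and at most two
tails. On an outer part $|Y+Q|<|Q|/2$, so the winding is $O(1)$ by
Lemma \ref{tame}. For the other parts there are two cases.
\newline
\newline
{\bf Case 1:\/}
Suppose $p_{\alpha^*}(z_0)$ is on the boundary of its disk. The height
$z_0$ is admissible along each tail of $J^*$. At this height the tail
lies in one of our disks, and $p_{\alpha^*}(z_0)$ is not in the
interior of any of them. So the winding is at most $1/2$.

For the middle part, follow the tail backwards from $\alpha^*$ until
$p_\alpha(z_0)$ has first moved a distance $\gamma\rho/4$. Call this
interval $E$. By Lemma \ref{adm} there is one height $z_1=o(1)$ which
is admissible for all $\alpha\in E$ and all $\beta$. Passing from $z_0$
to $z_1$ moves each of our points by $o(1)$ times its norm. At height
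$z_1$, the middle part is an arc of length $O(\rho)$, and $E$ is a path
which misses this arc and has diameter at least $\gamma\rho/5$. By
(W2), the arc has winding $O(1)$ about some point of the path.

Each endpoint of the arc either comes from a point with
$|Q|\geq 10\rho$ or is nearly the center of one of our disks. So the
path lies in a disk, of radius $\gamma\rho/3$, which contains neither
endpoint. Hence the windings of the arc about different points of the
path differ by at most $1$. In particular its winding about
$p_{\alpha^*}(z_1)$ is $O(1)$.
\newline
\newline
{\bf Case 2:\/}
Suppose $\alpha^*$ is an end of $I$. Then $|\alpha^*|\geq\epsilon$ and
$\chi(\alpha^*)=o(1)$. Equation \ref{height} gives $g(\alpha^*)\geq 2h$,
where $h=\epsilon^2/8$. Since $f\leq o(1)$, both $h$ and $2h$ are
admissible for every $\beta$. Equation \ref{slice} gives
$$Y_{2h}-Y_h=h(P+Q), \hskip 25 pt 2Y_h-Y_{2h}=P-Q+O(\delta).$$
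Therefore $\max(|Y_h|,|Y_{2h}|)\geq h\rho/2$ for every $\beta$.

Cut the middle part into $O(1)$ intervals on which $Q$ has diameter at
most $\gamma\rho$. Since $\gamma$ is much smaller than $h$, one of
$Y_h,Y_{2h}$ stays in a half plane on each of these intervals. Each
interval thus contributes $O(1)$. The same argument covers a tail of
$J^*$ on which $|Q|\leq 10\rho$ somewhere, because $Q$ has diameter at
most $30\gamma\rho$ on such a tail. On any other tail, $Y$ itself stays
in a half plane.
\endproof

\subsection{The Endgame}

Return to the original parameters, and put a rectangle $R$ about each
singular pair. We may take these rectangles disjoint. Each contains a
fixed neighborhood of its singular pair. By compactness there is a
constant $\kappa>0$ such that, outside the interiors of the
rectangles, some end of bend $\alpha$ is at least $2\kappa$ from ray
$\beta$.

Call a side of $R$ {\it special\/} if it is $\{\alpha_\pm\}\times J$
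with $\alpha_\pm$ on a straight half. After decreasing $\kappa$, the
upper end $G(\alpha)$ is at least $2\kappa$ from ray $\beta$ along all
the other sides. Indeed, if the waste of the fixed parameter has a
positive limit, then $g-f$ is bounded below by a positive constant, by
Equations \ref{height} and \ref{tall}. The only other possibility is
a side with $|\beta|=4\epsilon$ and $\psi\to 4\epsilon$. There
$|Q|\geq 1.9|P|$, so $G(\alpha)$ is far from the whole line of bend
$\beta$.

Divide the complement of the rectangles into $O(1)$ rectangular cells
of diameter at most $\eta$, where $\eta$ is a small constant chosen for
Lemma \ref{wall}. Over each cell choose $u=0$ or $u=1$ so that this end
of bend $\alpha$ stays at least $\kappa$ from ray $\beta$. Over each
rectangle use the height $\zeta$. Fill in the jumps with walls. The
resulting surface avoids the points where $X(\alpha,u)=F(\beta)$, so
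its count is $\pm n/2$ or $\pm 2n$.

There are no hits over the cells. The rectangles contribute $O(1)$, by
Lemma \ref{local}. Each wall between two cells contributes at most
$1$, by Lemma \ref{wall}. It remains to consider a wall between a cell
and a rectangle. Recall that $g-\zeta=o(1)$.
\begin{itemize}
\item If the cell uses the upper end, the wall has no hits.
\item If the cell uses the lower end and the side is not special, then
Lemma \ref{wall} applies.
\item Suppose the cell uses the lower end and the side is special. As
in \S\ref{rect}, the count is the winding of $Y_z$ around the boundary
of the wall. The top edge contributes $O(1)$ by (R2), and each
vertical edge contributes at most $1/2$. On the bottom edge,
$F(\alpha)$ is nearly one unit below $F(\beta)$, so its distance to the
line of bend $\beta$ equals its distance to ray $\beta$. This is at
least $\kappa$. Since $\eta$ is small, this edge contributes at most
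$1/2$.
\end{itemize}
There are $O(1)$ walls, so $n=O(1)$. This contradiction proves Theorem
\ref{lower}.

\section{Proof of Theorem \ref{upper}}

Our examples gain their twists by wrapping the paper around a thin
part of itself. This idea, and the use of fine pleats, come from
Hennessey [{\bf H\/}]. His pleats are parallel, and ours radiate from
boundary points. The smoothing method is that of Halpern and Weaver
[{\bf HW\/}].

\subsection{Folding Plans}

Cut $\Gamma$ into triangles along segments, called {\it creases\/},
which cross it from side to side. Each triangle has an apex on one
side of the strip and a base on the other. We write $(v;v',v'')$ for
the triangle with apex $v$. Map $\Gamma$ continuously to $\R^2$ by a
map which is affine and nondegenerate on each triangle.

We group the triangles into {\it panels\/}. A panel is either one
triangle, or two consecutive triangles with a common apex whose images
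lie side by side with total angle less than $\pi$. A crease between two
panels is a {\it fold\/}. Assign distinct heights to the panels. We
call these data a {\it plan\/} if the following conditions hold.
\begin{itemize}
\item[(P1)] Each crease keeps its length, and no base gets longer. The
images of the two panels at a fold lie on the same side of it.
\item[(P2)] Let $e$ be a fold, and let $T$ be a panel whose height is
strictly between the two heights at $e$. Suppose a point of
$T-\partial\Gamma$ maps into the image of $e$. Then it lies on a fold
{\it nested\/} in $e$. This means that the two folds have collinear
images, their four panels lie on the same side of this line, and both
heights at the inner fold are strictly between the heights at $e$.
\end{itemize}
To get the {\it model\/} of a plan, trim a thin collar from
$\partial\Gamma$, lift the panels to their heights (scaled to be very
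small), and join them at the folds by half cylinders.

\begin{lemma}
\label{plan}
The model of a plan is embedded. For each $\epsilon>0$ it is isotopic
to an embedded paper band of aspect ratio less than $\lambda+\epsilon$.
\end{lemma}

\startproof
A half cylinder can meet only panels and half cylinders which reach its
range of heights. The two folds of one panel are disjoint after
trimming. So, when the heights are small enough, (P2) leaves only the
case of nested folds. There the cross sections are nested semicircles,
which are disjoint. Hence the model is embedded.

Now we make the map isometric. Use polar coordinates about the apex of
a panel. Replace the map by $(r,\theta)\mapsto(r,\vartheta(\theta))$,
where $\vartheta$ is linear on each triangle and the map is unchanged
on the creases. By (P1) and the law of cosines, $\vartheta$ has slope
$k\in(0,1]$ on each triangle. Along the new image of a base,
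$v=1/r$ satisfies
$$\frac{d^2v}{d\vartheta^2}+v=(1-k^{-2})\,v\leq 0,$$
whereas a straight line gives equality. The apex angle is less than
$\pi$, so by the maximum principle the new image of the triangle lies
in the old one. Points off $\partial\Gamma$ still map to points off the
old base and apex.

Trim $\Gamma$ to $\eta\leq y\leq 1-\eta$. Approximate $\vartheta$
uniformly by a zigzag function with slopes $\pm 1$. We keep the two end
values and keep all other values strictly between them. This turns the
panel into a fan of pleats, each mapped isometrically. Stack the pleats
in order, in a thin layer about the height of the panel.

The new folds join adjacent layers, so (P2) is vacuous for them. For an
old fold $e$ and an intermediate panel there are two possibilities. If
the panel has a fold nested in $e$, then its pleats meet the line of
$e$ only along that fold. Otherwise the trimmed panel is a positive
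distance from $e$, and so are its pleats if the zigzag is fine enough.
Also, only the first and last pleats of a panel touch its own two
folds. So the pleated model is embedded. Undoing these steps within
the thin layers gives an isotopy to the original model.

Finally, replace each semicircle by a nearby curve which joins the two
horizontal layers smoothly. These are the pseudofolds of [{\bf HW\/}].
The result is a smooth embedded flat surface. Intrinsically it is the
trimmed band with thin rectangles inserted along the folds. These
insertions do not change the linear part of the holonomy. As the
heights tend to $0$, the surface therefore contains a flat band with
geodesic boundary, whose width tends to $1-2\eta$ and whose length
tends to $\lambda$. Take $\eta$ small and rescale.
\endproof

\subsection{The Spiral}

Fix $m\geq 1$ and $D>2$, and put $S=\sqrt{D^2-1}$. Choose
$\sigma_1>\cdots>\sigma_m>0$ so small that
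$r_j=\sqrt{1+\sigma_j^2}<D-1$. In the plane, let $d=(0,0)$ and
$a=(D,0)$. Let $K$ be the ray from $d$ at a very small angle $\omega$
above the $x$-axis. Let $q$ be the first point of $K$ at distance $1$
from $a$. Let $x_j$ be the point at distance $r_j$ from $d$ which lies
on $K$ for odd $j$ and on the positive $x$-axis for even $j$. We also
put $x_0=a$, $\sigma_0=S$ and $r_0=D$.

In the strip, place $a$ at $(0,0)$, $q$ at $(0,1)$, $d$ at $(S,1)$, and
$x_j$ at $(S-\sigma_j,0)$. The {\it spiral\/} consists of the triangles
$$T_0=(a;q,d), \hskip 25 pt T_j=(d;x_{j-1},x_j) \quad (1\leq j\leq m).$$
We give $T_j$ the height $(-1)^jj$.

All creases have the correct length. As $\omega\to 0$, the planar base
of $T_0$ has length tending to $D-1<S$, and that of $T_j$ has length
tending to $r_{j-1}-r_j<\sigma_{j-1}-\sigma_j$. So (P1) holds for small
$\omega$. The panels between $T_j$ and $T_{j+1}$ are
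$T_0,\ldots,T_{j-1}$. They lie in the sector between $K$ and the axis.
Off $\partial\Gamma$, they meet the fold $dx_j$ only along the folds
$dx_{j-2},dx_{j-4},\ldots$, which are nested in it. So (P2) holds.

\subsection{Cylinders}
\label{cyl}

Let $m$ be odd. Add the triangle $T_{m+1}=(d;x_m,a)$ at height $-m-2$,
and then $T_0'=(a;d,q)$ at height $-m-1$. In the strip, the new copies
of $a$ and $q$ are at $(2S,0)$ and $(2S,1)$. This closes up to a
cylinder with $\lambda=2S$.

Condition (P1) holds because $D-r_m<S+\sigma_m$. The fold $dx_m$
encloses only $T_0'$, which meets it along a base. The new fold $da$
encloses nothing. The fold $aq$ encloses $T_1,T_3,\ldots,T_m$, which
meet it at most in vertices. So we have a plan.

In the model, the upper boundary curve runs parallel to $qd$ in $T_0$
and returns along a parallel segment directly below, in $T_0'$. It is
unknotted, and so is the midline. In projection, the lower boundary
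curve crosses this doubled segment once in each of
$T_1,\ldots,T_{m+1}$. We count its undercrossings. It passes under
$T_0$ in $T_1,T_3,\ldots,T_m$, each time moving towards $K$, so these
crossings have one sign. In $T_{m+1}$ it passes under both $T_0$ and
$T_0'$, and these crossings cancel. Hence the linking number is
$\pm(m+1)/2$, and $|n|=m+1$. As $D\to 2$ we have $\lambda\to 2\sqrt 3$.

\subsection{Moebius Bands}

Let $m\geq 2$ be even, and let $c=(D/2,1)$ in the plane. Add
$(d;x_m,c)$ at height $-m-1$, then $(c;d,a)$ at height $-m-2$, and then
$(a;c,q)$, which forms one panel with $T_0$. In the strip, $c$ is at
$(S+D/2,0)$, and the new copies of $a$ and $q$ are at $(S+D,1)$ and
$(S+D,0)$. This closes up to a Moebius band with $\lambda=S+D$.

The triangle $(c;d,a)$ is mapped isometrically. For the other two new
bases, (P1) follows for small $\omega$ from
$$1+(D/2-r_m)^2<(D/2+\sigma_m)^2, \hskip 20 pt 1+(D/2-1)^2<(D/2)^2.$$
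Both inequalities hold because $D>2$. The triangle $(a;c,q)$ lies on
the other side of the line $aq$ from $d$, and it misses all the folds
$dx_j$ with $j\geq 1$. The fold $dx_m$ is like the other folds of the
spiral. The fold $dc$ encloses nothing. The panels enclosed by $ca$
lie in the triangle $dac$ and meet $ca$ at most in vertices. So we
have a plan.

To find $n$, consider the planar polygon through the midpoints of the
creases, which is a diagram of the midline. The model differs from the
blackboard framing of this diagram by one half twist at each fold.
Hence
\begin{equation}
\label{twist}
n=2\,({\rm writhe})+\sum_{\rm folds}\pm 1.
\end{equation}
Compare [{\bf DL\/}]. We view the diagram from above, and a crossing is
positive if the lower strand points to the left of the upper one. A
fold counts $+1$ if the polygon turns right and goes up, or turns left
and goes down. Otherwise it counts $-1$. (Flattening a right-handed
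helical ribbon shows that these signs are consistent.)

Doubled about $d$, our polygon has vertices
$$c,\quad c+a,\quad a+q,\quad a,\quad x_1,\ \ldots,\ x_m.$$
For small $\omega$ it is simple, because the $r_j$ decrease. So the
midline is unknotted and the writhe is $0$. At $c+a$ the polygon turns
right and goes up. There is no fold at $a+q$. At $c$, at $a$, and at
$x_j$ for even $j$, it turns right and goes down. At $x_j$ for odd $j$
it turns left and goes up. Thus $n=1-2-m=-(m+1)$. As $D\to 2$ we have
$\lambda\to 2+\sqrt 3$.

Lemma \ref{plan}, applied to these two families and their mirror
images, proves Theorem \ref{upper}.

\section{Proof of Theorem \ref{few}}

\subsection{Three Half Twists}

We use a strip of width $1000$. The planar vertices are
$$d=(0,0),\quad a=(1563,0),\quad c=(1200,1000),\quad d_1=(366,305),$$
$$a_1=(1488,186),\quad p=(796.8,664),\quad x=(1040,130).$$
The points $d_1$ and $p$ lie on the segment $dc$. The point $a_1$ is
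inside the triangle $dac$, and $x$ lies on the segment $da_1$.

The creases, in order, are $dc,ca,ad_1,d_1a_1,a_1d,dp,dx$. A crease of
length $\ell$ must have horizontal extent $\sqrt{\ell^2-1000^2}$ in the
strip. To two decimal places, these extents are
$$1200,\quad 363,\quad 725.14,\quad 522.54,\quad 1117.47,\quad
275.29,\quad 313.85.$$
We place the creases using the exact values. The horizontal
coordinates of the vertices are then as follows.
\begin{center}
\begin{tabular}{ll}
lower side: & $d$: $0$, \ $a$: $1563$, \ $a_1$: $1765.6$, \
$p$: $2607.8$, \ $x$: $3196.9$, \ $c$: $4083.1$\\
upper side: & $c$: $1200$, \ $d_1$: $2288.1$, \ $d$: $2883.1$
\end{tabular}
\end{center}
The first and last copies of $dc$ differ by a glide reflection. So we
have a Moebius band, of aspect ratio less than $2.884$. Each triangle
is a panel.
\begin{center}
\begin{tabular}{c|c|r|r}
triangle & height & base in strip & base in plane\\ \hline
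$(c;d,a)$ & $1$ & $1563$ & $1563$\\
$(a;c,d_1)$ & $6$ & $1088.1$ & $1085.6$\\
$(d_1;a,a_1)$ & $5$ & $202.6$ & $200.6$\\
$(a_1;d_1,d)$ & $4$ & $594.9$ & $476.4$\\
$(d;a_1,p)$ & $3$ & $842.2$ & $840.4$\\
$(d;p,x)$ & $7$ & $589.1$ & $586.8$\\
$(d;x,c)$ & $2$ & $886.2$ & $884.6$
\end{tabular}
\end{center}
The first row is exact. From the coordinates, consecutive triangles lie
on the same side of their common crease. So (P1) holds.

Only the folds $ca$, $dp$ and $dx$ enclose other panels. All panels lie
in the triangle $dac$. Those enclosed by $ca$ or $dp$ meet these folds
only at vertices or along bases. The fold $dx$ encloses the heights
$3,4,5,6$. The panels at heights $5$ and $6$ lie on or above the line
$ad_1$. The segment $dx$ lies strictly below this line, which passes
above $(1040,133)$. The panels at heights $3$ and $4$ meet $dx$ along
their common fold $a_1d$, which is nested in $dx$. So (P2) holds.

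Doubled about $d$, the midline polygon has vertices
$$c,\quad c+a,\quad a+d_1,\quad d_1+a_1,\quad a_1,\quad p,\quad x.$$
At these vertices it turns right, right, right, left, right, left,
left. The corresponding signs are $-,+,-,+,-,-,+$, and their sum is
$-1$. There is exactly one crossing, where the edge from $a_1$ to $p$
passes over the edge from $x$ to $c$, and it is negative. So the
midline is unknotted, and Equation \ref{twist} gives $n=-3$. The
boundary is therefore a trefoil. Lemma \ref{plan} and reflection give
$\lambda_3<2.89$.

\subsection{Four Half Twists}

We use the triangles and heights of \S\ref{cyl}, with $m=3$ and
different parameters. Let $D=1.84$ and $\omega=\frac12\arccos(1/D)$,
and take
$$(\sigma_1,\sigma_2,\sigma_3)=(\tan\omega,0,-\tan\omega),
\hskip 25 pt q=x_1=x_3 \ \hbox{ in the plane}.$$
Each of $T_1,\ldots,T_4$ has apex angle $\omega$, both in the strip and
in the plane, and so is mapped isometrically. We have
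$$\|d-q\|^2=\frac{2D}{D+1}<1.3, \hskip 20 pt
\|a-q\|^2=D^2-2D+\frac{2D}{D+1}\in(1,1.002).$$
To give the crease $aq$ its correct length, we shift $q$ along the
upper side of the strip by less than $0.05$. The bases of $T_0$ and
$T_0'$ in the strip still have length greater than $1.49>\|d-q\|$. So
(P1) holds. The verification of (P2) and the computation $|n|=4$ are
as in \S\ref{cyl}. Finally, $\lambda=2\sqrt{D^2-1}<3.09$. Lemma
\ref{plan} completes the proof of Theorem \ref{few}.

\section{References}

\noindent
[{\bf BrS\/}] B. E. Brown and R. E. Schwartz,
{\it The crisscross and the cup: Two short $3$-twist paper Moebius
bands\/}, arXiv:2310.10000 (2023)
\vskip 9 pt
\noindent
[{\bf DL\/}] E. Denne and T. Larsen,
{\it Linking number and folded ribbon unknots\/},
J. Knot Theory Ramifications {\bf 32\/}, No. 1 (2023)
\vskip 9 pt
\noindent
[{\bf DP\/}] E. Denne and T. Patterson,
{\it Bounded ribbonlength for knot families and multi-twist M\"obius
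bands\/}, arXiv:2509.18370 (2025)
\vskip 9 pt
\noindent
[{\bf H\/}] A. Hennessey,
{\it Constructing many-twist M\"obius bands with small aspect
ratios\/}, C. R. Math. {\bf 362\/}, pp 1837--1845 (2024)
\vskip 9 pt
\noindent
[{\bf HW\/}] B. Halpern and C. Weaver,
{\it Inverting a cylinder through isometric immersions and
embeddings\/}, Trans. Amer. Math. Soc. {\bf 230\/}, pp 41--70 (1977)
\vskip 9 pt
\noindent
[{\bf MS\/}] N. Montgomery and R. E. Schwartz,
{\it The optimal twisted paper cylinder\/}, arXiv:2309.14033
\vskip 9 pt
\noindent
[{\bf S\/}] R. E. Schwartz,
{\it The optimal paper Moebius band\/},
Ann. of Math. {\bf 201\/}, pp 291--305 (2025). We follow the numbering
of arXiv:2308.12641.

\end{document}
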